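\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\dist{\operatorname{dist}}
\def\divg{\operatorname{div}_\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Quasi-linear strongly damped waves]{A short proof of the
Kalantarov--Zelik theorem on the quasi-linear strongly damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kalantarov and Zelik proved that the equation
$$
\Dt^2u-\gamma\Dt\Delta u-\Delta u+f(u)=\nabla\cdot\phi'(\nabla u)+g
$$
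in a bounded 3D domain has unique energy solutions and regular
finite-dimensional global and exponential attractors, if $\phi$ has growth
of order less than $6$ and $f$ has polynomial growth of any order. We give a
short self-contained proof under the same assumptions. In the Andrews--Pego
variables, the non-linear terms enter the evolution of the distance between
two solutions as a difference of two squares. This gives uniqueness at once,
and shows that the solution map over a short time is a contraction up to a
projector of finite rank. Spatial regularity follows from a single estimate
for a Yosida approximation. As a by-product, the attractors attract in the
norm of the energy space.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$.
This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
\Dt^2u-\gamma\Dt\Delta u-\Delta u+f(u)=\nabla\cdot\phi'(\nabla u)+g,\\
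u|_\Gamma=0,\qquad \xi_u(0)=\xi_0,
\end{cases}
\end{equation}
where $\xi_u:=(u,\Dt u)$, $\gamma>0$ and $g\in L^2(\Omega)$. Throughout,
$\phi\in C^2(\R^3)$ and $f\in C^1(\R)$ satisfy
\begin{gather}
a_0|\eta|^{p-1}I\le\phi''(\eta)\le a_1(1+|\eta|^{p-1})I,
\qquad \eta\in\R^3,\label{phi}\\
-\ell+a|s|^q\le f'(s)\le\ell(1+|s|^q),\qquad s\in\R,\label{f}
\end{gather}
with $1\le p<5$ and positive $q,a_0,a_1,a,\ell$.

Such equations describe viscoelastic solids of Kelvin--Voigt type. The study
of their long-time behavior goes back to \cite{GMM} in one dimension and to
\cite{We} in the semi-linear case; see \cite{PZ} for smooth attractors when
$f$ is at most quintic. In several dimensions, weak solutions exist even for
some non-convex $\phi$ \cite{FD}, and on the torus they can be constructed so
as to preserve $H^2$-regularity \cite{KLST}. Uniqueness of energy solutions
and the attractor theory under \eqref{phi}, \eqref{f} are due to Kalantarov
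and Zelik \cite{KZ}. Chueshov \cite{Ch} adapted their method to Kirchhoff
models, and \cite{KS} treats attractors for the degenerate $p$-Laplacian in
one dimension. We know of no proof for \eqref{main} other than the original
one.

That proof has four main parts. Uniqueness comes from weighted lower bounds
for the non-linear terms, matched against weighted H\"older estimates.
The dimension is estimated by lifting the dynamics to a space of
$l$-trajectories \cite{MP}. The $H^2$-estimate is assembled from interior,
tangential and normal estimates, and is justified by a three-step
approximation of $\phi$. Asymptotic regularity is obtained by splitting the
solution with the help of an auxiliary quasi-linear problem. Our aim is to
show that none of these devices is needed. We use instead one identity,
\eqref{identity}, and one inequality for functions of $x$ alone,
\eqref{angle}.

We now describe the sections and their results. Put
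$$
V:=W^{1,p+1}_0(\Omega)\cap L^{q+2}(\Omega),\qquad
\E:=V\times L^2(\Omega),\qquad
\E_{-1}:=H^1_0(\Omega)\times H^{-1}(\Omega),
$$
$$
E(u,u'):=\|u'\|_{L^2}^2+\|\nabla u\|_{L^{p+1}}^{p+1}+\|u\|_{L^{q+2}}^{q+2}.
$$
As in \cite{KZ}, an \emph{energy solution} on $[0,T]$ is a distributional
solution with $\xi_u\in L^\infty(0,T;\E)$ and $\Dt u\in L^2(0,T;H^1_0)$.
The main theorem, which is \cite[Theorem 1.1]{KZ}, is proved in
Section~\ref{s2}.

\begin{theorem}\label{T1}
For every $\xi_0\in\E$, problem \eqref{main} has exactly one energy solution.
It is defined for all $t\ge0$, and
\begin{equation}\label{dis}
E(\xi_u(t))+\int_t^{t+1}\|\nabla\Dt u(s)\|_{L^2}^2\,ds\le
CE(\xi_0)e^{-\alpha t}+C(1+\|g\|_{L^2}^2),
\end{equation}
where $C,\alpha>0$ do not depend on $\xi_0$, $g$ and $t$.
\end{theorem}

The variables used in the proof are those of Andrews and Pego \cite{An,Pe};
see \cite{Ry} for several dimensions. Our test functions add up to the
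multiplier found in \cite{KZ}. What changes is that the non-linear terms are
computed exactly, so that the uniqueness proof needs only convexity and the
upper growth bounds.

In Section~\ref{s3} we construct finite-dimensional global and exponential
attractors in the metric of $\E_{-1}$ for the semigroup
$S(t)\xi_0:=\xi_u(t)$. We work in the phase space itself and use no higher
regularity.

Section~\ref{s4} deals with the set $\E_1$ of those $(u,u')\in\E$ for which
$$
\|(u,u')\|_{\E_1}^2:=\|u\|_{W^{2,2}}^2+\|u'\|_{H^1_0}^2+
\|\nabla\cdot\phi'(\nabla u)\|_{H^{-1}}^2<\infty.
$$
There we recover \cite[Theorem 1.2]{KZ}.

\begin{theorem}\label{T2}
There are $\beta>0$ and a monotone function $Q$ such that, if
$\xi_0\in\E_1$, then $\xi_u(t)\in\E_1$ for all $t\ge0$ and
\begin{equation}\label{sdis}
\|\xi_u(t)\|_{\E_1}+\int_t^{t+1}\|\Dt^2u(s)\|_{L^2}^2\,ds\le
Q(\|\xi_0\|_{\E_1})e^{-\beta t}+Q(\|g\|_{L^2}).
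\end{equation}
\end{theorem}

The attractor theory is completed in Section~\ref{s5}. Below, $\dist$ is the
Hausdorff semi-distance.

\begin{theorem}\label{T3}
There are sets $\A\subset\M$, bounded in $\E_1$, compact in $\E$ and of
finite fractal dimension in $\E$, such that $S(t)\A=\A$ and
$S(t)\M\subset\M$ for $t\ge0$. For every bounded $X\subset\E$,
$$
\lim_{t\to\infty}\dist_\E(S(t)X,\A)=0,\qquad
\dist_\E(S(t)X,\M)\le Q(\|X\|_\E)e^{-\omega t},
$$
where $\omega>0$ and the monotone function $Q$ do not depend on $X$.
The set $\A$ is the union of all complete trajectories bounded in $\E$.
\end{theorem}

In \cite{KZ} this is proved with a weaker metric in place of that of $\E$.
Attraction in $\E$ is obtained there for the semi-linear equation and left
open in general \cite[Remark 3.4]{KZ}. Section~\ref{s6} comments on the scope
of the results.

\section{Energy solutions: well-posedness and regularity in time}\label{s2}
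Let $A$ be the operator $-\Delta$ with Dirichlet conditions, $e_k$ its
eigenfunctions, and $P_N$ the orthoprojector onto the span of
$e_1,\dots,e_N$. From now on $H^s:=D(A^{s/2})$ and $\|z\|_s:=\|A^{s/2}z\|$,
where $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. The embeddings
$H^2\subset V\subset H^1$ are dense, and \emph{the first is compact because
$p+1<6$}. The letters $c,C$ denote positive constants, $C_g$ stands for
$C(1+\|g\|^2)$, and $C_R$ is a constant depending monotonically on $R$.

The equation reads $\Dt^2u+\gamma A\Dt u+B(u)=0$, where
$$
B(u):=Au-\nabla\cdot\phi'(\nabla u)+f(u)-g\in V^*.
$$
Given $u_1,u_2\in V$, put $v:=u_1-u_2$, $U_s:=u_2+sv$ and
$$
b(y,z):=\int_0^1\!\!\int_\Omega\Big[(I+\phi''(\nabla U_s))\nabla y\cdot\nabla z
+(f'(U_s)+\ell)yz\Big]\,dx\,ds .
$$
This form is symmetric. If $\|u_i\|_V\le R$, then the fundamental theorem of
calculus, \eqref{phi}, \eqref{f} and H\"older's inequality give
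\begin{equation}\label{b}
\<B(u_1)-B(u_2),z\>=b(v,z)-\ell(v,z),\qquad
\|z\|_1^2\le b(z,z)\le C_R\|z\|_V^2
\end{equation}
for $z\in V$. In particular, $B+\ell$ is monotone and $B:V\to V^*$ is
Lipschitz on bounded sets.

In the variables $Y:=A^{-1}\Dt u$ and $W:=Y+\gamma u$, the equation can be
written in two ways:
\begin{equation}\label{WY}
\Dt AW+B(u)=0,\qquad \Dt AY+\gamma A^2Y+B(u)=0.
\end{equation}
The map $\xi_u\mapsto(W,Y)$ is an isomorphism of $\E_{-1}$ onto
$H^1\times H^1$. We therefore give $\E_{-1}$ the equivalent norm
$$
|\xi_u|^2:=\|W\|_1^2+\|Y\|_1^2,
$$
in which $P_N$, applied to both components, is an orthoprojector.

We use the standard chain rule \cite[Proposition III.1.2]{Sh} with $H^1$ as
the pivot space: if $z\in L^2(0,T;V)$ and $\Dt Az\in L^2(0,T;V^*)$, then
$z\in C([0,T];H^1)$, the function $\|z\|_1^2$ is absolutely continuous, and
\begin{equation}\label{chain}
\frac12\frac d{dt}\|z\|_1^2=\<\Dt Az,z\>.
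\end{equation}
For any energy solution, $W$ and $Y$ lie in $L^\infty(0,T;V)$, while $B(u)$
and $A^2Y=A\Dt u$ lie in $L^2(0,T;V^*)$. Thus \eqref{chain} applies to both
$W$ and $Y$, and $\xi_u$ is continuous in $\E_{-1}$.

Theorem \ref{T1} is the combination of the next two theorems. The first is
the usual Galerkin--Minty argument \cite{Li}, which we include for
completeness.

\begin{theorem}\label{Tex}
For every $\xi_0\in\E$ there is a global energy solution satisfying
\eqref{dis}.
\end{theorem}
\begin{proof}
The operator $B$ is the derivative of
$J(u):=\int_\Omega(\frac12|\nabla u|^2+\phi(\nabla u)+F(u)-gu)\,dx$, where
$F'=f$. Integrating \eqref{phi} and \eqref{f} along rays, we get
\begin{equation}\label{coer}
cE(u,0)-C_g\le J(u)\le CE(u,0)+C_g,\qquad \<B(u),u\>\ge cE(u,0)-C_g.
\end{equation}
Let $u_n(t)\in P_nL^2$ solve the ordinary differential equation
$\Dt^2u_n+\gamma A\Dt u_n+P_nB(u_n)=0$, with initial data tending to $\xi_0$
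in $\E$. Such data exist since $H^2$ is dense in $V$. For small $\delta>0$,
the function
$$
\Lambda:=\tfrac12\|\Dt u_n\|^2+J(u_n)+\delta(\Dt u_n,u_n)
+\tfrac{\delta\gamma}2\|u_n\|_1^2
$$
lies between $cE(\xi_{u_n})-C_g$ and $CE(\xi_{u_n})+C_g$, and
$$
\Lambda'=-\gamma\|\Dt u_n\|_1^2+\delta\|\Dt u_n\|^2-\delta\<B(u_n),u_n\>
\le-\tfrac\gamma2\|\Dt u_n\|_1^2-\alpha\Lambda+C_g.
$$
Hence $u_n$ is global and satisfies \eqref{dis} with its own initial data.
By the equation, $\Dt^2u_n$ is bounded in $H^{-2}$.

Thus $u_n$ and $Y_n$ are bounded in $V$ and $H^2$ respectively, and both are
uniformly Lipschitz in time with values in $L^2$. By the Arzel\`a--Ascoli
theorem, along a subsequence and for every $t$, we have
$u_n(t)\rightharpoonup u(t)$ in $V$ and $Y_n(t)\rightharpoonup Y(t)$ in
$H^2$, where $AY=\Dt u$. By compactness and bounded convergence, $Y_n\to Y$
in $L^2(0,T;V)$ and $u_n\to u$ in $L^2(0,T;L^2)$, for every $T$. We may also
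assume that $B(u_n)\rightharpoonup\chi$ in $L^2(0,T;V^*)$. Then
$\xi_u(0)=\xi_0$, estimate \eqref{dis} holds by lower semicontinuity, and
$\Dt AW+\chi=0$.

It remains to identify $\chi$. By \eqref{chain},
\begin{align*}
\limsup_{n\to\infty}\int_0^T\<B(u_n),W_n\>\,dt
&=\limsup_{n\to\infty}\tfrac12\big(\|W_n(0)\|_1^2-\|W_n(T)\|_1^2\big)\\
&\le\tfrac12\big(\|W(0)\|_1^2-\|W(T)\|_1^2\big)=\int_0^T\<\chi,W\>\,dt.
\end{align*}
Since $\gamma u_n=W_n-Y_n$ and $Y_n$ converges strongly, the same inequality
holds with $u_n,u$ in place of $W_n,W$. The monotonicity of $B+\ell$ now
yields
$$
\int_0^T\<\chi-B(z)+\ell(u-z),u-z\>\,dt\ge0,\qquad z\in L^\infty(0,T;V).
$$
Take $z=u\pm s\zeta$, divide by $s$ and let $s\downarrow0$. This gives
$\chi=B(u)$.
\end{proof}

For two solutions $u_1,u_2$ we write $v:=u_1-u_2$, $w:=W_1-W_2$,
$y:=Y_1-Y_2$ and
$$
D:=\gamma^2\|y\|_2^2+b(w,w)\ge c|\xi_v|^2,
$$
where $b$ is the form associated with $u_1(t)$ and $u_2(t)$.

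\begin{theorem}\label{Tun}
Let $u_1,u_2$ be energy solutions with $\|u_i(t)\|_V\le R$. There are a
projector $P=P_N$ and a constant $K>0$, depending only on $R$, such that
\begin{gather}
\gamma\frac d{dt}|\xi_v|^2+D\le C_R|P\xi_v|^2,\label{key}\\
|\xi_v(t)|\le e^{Kt}|\xi_v(0)|.\label{lip}
\end{gather}
In particular, the energy solution of \eqref{main} is unique.
\end{theorem}
\begin{proof}
By \eqref{WY},
\begin{equation}\label{wy}
\Dt Aw+B(u_1)-B(u_2)=0,\qquad \Dt Ay+\gamma A^2y+B(u_1)-B(u_2)=0.
\end{equation}
Test the first equation with $\gamma w$, the second with $\gamma y$, and add.
Since $\gamma v=w-y$ and $b(w-y,w+y)=b(w,w)-b(y,y)$, formulas \eqref{b} and
\eqref{chain} give
\begin{equation}\label{identity}
\frac\gamma2\frac d{dt}|\xi_v|^2+D=b(y,y)+\ell\|w\|^2-\ell\|y\|^2.
\end{equation}
The right-hand side is at most $C_R(\|y\|_V^2+\|w\|^2)$. The embeddings
$H^2\subset V$ and $H^1\subset L^2$ are compact, so the norms of
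$1-P_N:H^2\to V$ and $1-P_N:H^1\to L^2$ tend to zero. For $N=N(R)$ large, the
right-hand side is therefore at most $\frac12D+C_R|P_N\xi_v|^2$. This is
\eqref{key}, and \eqref{lip} follows by Gronwall's inequality.
\end{proof}

Theorem \ref{T1} is proved. We note that \eqref{dis} and the equation imply
\begin{equation}\label{dt}
\|\Dt u\|+\|\Dt^2u\|_{-2}\le C_R\qquad\text{if }\ \|\xi_0\|_\E\le R,\
\|g\|\le R.
\end{equation}

The rest of this section is used only in Sections \ref{s4} and \ref{s5}. It
concerns the sets
$$
\K_R:=\{(u,u')\in\E:\ \|u\|_V+\|u'\|_1+\|B(u)\|_{-1}\le R\}.
$$

\begin{lemma}\label{Lhol}
If $\xi_1,\xi_2\in\K_R$, then $E(\xi_1-\xi_2)\le C_R|\xi_1-\xi_2|$. The set
$\K_R$ is closed in $\E_{-1}$.
\end{lemma}
\begin{proof}
Let $\xi_1-\xi_2=(v,v')$. For any vectors $\eta,\zeta$, we have
$|\eta+s\zeta|\ge|\zeta|/4$ for $s$ in a subset of $[0,1]$ of measure at least
$1/2$. Hence the lower bounds in \eqref{phi} and \eqref{f} give
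$$
cE(v,0)\le b(v,v)=\<B(u_1)-B(u_2)+\ell v,v\>\le C_R\|v\|_1.
$$
Together with $\|v'\|^2\le\|v'\|_1\|v'\|_{-1}$, this proves the estimate. So
a sequence in $\K_R$ which converges in $\E_{-1}$ converges in $\E$. Its limit
lies in $\K_R$ by the continuity of $B:V\to V^*$ and weak lower
semicontinuity.
\end{proof}

Next comes the smoothing of $\Dt u$. The idea of using a time weight and
interpolation is taken from \cite{KZ}; we apply it to difference quotients.

\begin{proposition}\label{Ptime}
Let $\|\xi_0\|_\E\le R$ and $\|g\|\le R$. Then
$$
\xi_u(t)\in\K_{C_R},\qquad \int_t^{t+1}\|\Dt^2u\|^2\,ds\le C_R
$$
for all $t\ge1$. If $\xi_0\in\K_R$, this holds for all $t\ge0$.
\end{proposition}
\begin{proof}
Let $v:=(u(\cdot+h)-u)/h$ with $0<h\le1$. By \eqref{dt},
$\|v\|+\|\Dt v\|_{-2}\le C_R$, and so $|P\xi_v|\le C_R$. Applying \eqref{key}
to $u(\cdot+h)$ and $u$ and dividing by $h^2$, we get
\begin{equation}\label{quot}
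\frac d{dt}|\xi_v|^2+c|\xi_v|^2+c\|\Dt v\|^2\le C_R.
\end{equation}
By interpolation, $|\xi_v|^2\le C\|v\|_1^2+C_R\|\Dt v\|$. Thus, for $t\le1$,
$$
\frac d{dt}\big(t^2|\xi_v|^2\big)\le
C_R+C\|v\|_1^2+C_Rt\|\Dt v\|-ct^2\|\Dt v\|^2\le C_R+C\|v\|_1^2 .
$$
Since $\int_0^1\|v\|_1^2\,dt\le C_R$ by \eqref{dis}, we obtain
$|\xi_v(1)|\le C_R$.

If $\xi_0=(u_0,u_0')\in\K_R$, then also $|\xi_v(0)|\le C_R$. To see this, put
$w=W-W(0)$ and $y=Y-Y(0)$, so that $w-y=\gamma(u-u_0)$. These functions solve
\eqref{wy} with $u_1=u$, $u_2=u_0$ and with right-hand sides $-B(u_0)$ and
$-B(u_0)-\gamma Au_0'$, whose $H^{-1}$-norms are at most $C_R$. For the
bounded function $d(t):=|\xi_u(t)-\xi_0|$, the computation in Theorem
\ref{Tun} gives $(d^2)'\le C_R(d^2+d)\le C_Rd$. Hence $d(h)\le C_Rh$, as
claimed.

Now \eqref{quot} bounds $|\xi_v(t)|^2+\int_t^{t+1}\|\Dt v\|^2ds$ by $C_R$,
for $t\ge1$ or $t\ge0$ respectively. Letting $h\to0$, we obtain the integral
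bound, and also $\|\Dt u\|_1+\|\Dt^2u\|_{-1}\le C_R$ for almost all such $t$.
By the equation, $\xi_u(t)\in\K_{C_R}$ for almost all such $t$. Since
$\K_{C_R}$ is closed and $\xi_u$ is continuous in $\E_{-1}$, there are no
exceptional times.
\end{proof}

\section{Finite-dimensional attractors in the weak metric}\label{s3}
In this section distances, closures and dimensions refer to the norm
$|\cdot|$. Call a non-empty set $\B$ \emph{admissible} if it is closed,
bounded in $\E$, and $S(t)\B\subset\B$ for $t\ge0$. Closed balls of the
reflexive space $\E$ are closed in $\E_{-1}$. So, by \eqref{dis} and
\eqref{lip}, the closure of $\bigcup_{t\ge0}S(t)X$ is admissible for every
non-empty bounded $X\subset\E$. Taking a large ball for $X$, we obtain an
admissible absorbing set $\B_0$. Constants in this section may depend on $\B$
and $g$.

\begin{theorem}\label{Tweak}
Every admissible set $\B$ contains a compact set $\M$ of finite fractal
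dimension such that $S(t)\M\subset\M$ and
$\dist(S(t)\B,\M)\le Ce^{-\kappa t}$ for $t\ge0$, with some $\kappa>0$.
\end{theorem}

The point is that the low modes on the right of \eqref{key} hardly move
during a short time.

\begin{lemma}\label{Lsq}
There are $\tau>0$, $\theta\in(0,1)$ and $P=P_N$ such that
\begin{equation}\label{sq}
|S(\tau)\xi_1-S(\tau)\xi_2|\le\theta|\xi_1-\xi_2|+|P(\xi_1-\xi_2)|,
\qquad\xi_1,\xi_2\in\B.
\end{equation}
Moreover, $|S(t)\xi-S(s)\xi|\le C|t-s|^{1/2}$ for $\xi\in\B$ and $|t-s|\le1$.
\end{lemma}
\begin{proof}
By \eqref{key} and \eqref{lip}, $\int_0^1D\,dt\le C|\xi_v(0)|^2$. Since
$\gamma v=w-y$, we have $b(v,e_k)^2\le b(v,v)b(e_k,e_k)\le CD$ for $k\le N$.
Testing \eqref{wy} with these $e_k$ therefore gives $|\Dt P\xi_v|^2\le CD$,
whence
$$
|P\xi_v(t)|^2\le2|P\xi_v(0)|^2+Ct|\xi_v(0)|^2,\qquad 0\le t\le1.
$$
Insert this into \eqref{key} and use $D\ge c|\xi_v|^2$. For $\tau\le1$ the
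result is
$$
|\xi_v(\tau)|^2\le(e^{-c\tau}+C\tau^2)|\xi_v(0)|^2+C\tau|P\xi_v(0)|^2,
$$
which implies \eqref{sq} if $\tau$ is small.

For the last claim, $\|u(t)-u(s)\|_1^2\le C|t-s|$ by \eqref{dis}. The
difference $z=\Dt u(t)-\Dt u(s)$ satisfies
$\|z\|_{-1}^2\le\|z\|\|z\|_{-2}\le C|t-s|$ by \eqref{dt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tweak}]
We use the classical covering construction; see \cite{EFNT,CS}. Let
$\rho:=(1+\theta)/2$. Since $P$ has finite rank, any subset of $\B$ of
diameter at most $r$ splits into at most $M$ parts whose projections have
diameter at most $(\rho-\theta)r$, with $M$ independent of the subset and of
$r$. By \eqref{sq}, $S(\tau)$ maps each part to a set of diameter at most
$\rho r$. By induction, $S(k\tau)\B$ is a union of at most $M^k$ non-empty
sets of diameter at most $C\rho^k$. Choose a point in each of them, call the
resulting finite set $Z_k$, and let $\M$ be the closure of
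$$
\{S(t)\xi:\ t\ge0,\ \xi\in Z_k,\ k\ge0\}.
$$
Then $\M\subset\B$, and $S(t)\M\subset\M$ by \eqref{lip}. For $t\ge k\tau$,
the set $S(t)\B\subset S(k\tau)\B$ lies within $C\rho^k$ of $Z_k$. This is
the exponential attraction.

Fix $n\ge1$. The points $S(t)\xi$ with $k\ge n$ or $t\ge n\tau$ belong to
$S(n\tau)\B$. The others lie on at most $nM^n$ arcs of trajectories of
duration $n\tau$. By Lemma \ref{Lsq}, each arc is covered by $Cn\rho^{-2n}$
sets of diameter at most $C\rho^n$. So $\M$ is covered by
$Cn^2(M\rho^{-2})^n$ such sets. Hence it is compact, and its fractal
dimension is at most $2+\log M/\log(1/\rho)$.
\end{proof}

\begin{corollary}\label{Cglob}
There is a set $\A\subset\B_0$, compact and of finite fractal dimension in
$\E_{-1}$, such that $S(t)\A=\A$ and $\dist(S(t)X,\A)\to0$ for every bounded
$X\subset\E$. It is the union of all complete trajectories bounded in $\E$.
\end{corollary}
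\begin{proof}
Apply Theorem \ref{Tweak} to $\B_0$ and put $\A:=\bigcap_{s\ge0}S(s)\M$. The
sets $S(s)\M$ are compact and nested, so $S(t)\A=\A$ and
$\dist(S(s)\M,\A)\to0$. Attraction follows from
$$
\dist(S(s+t)\B_0,\A)\le Ce^{Ks-\kappa t}+\dist(S(s)\M,\A).
$$
By invariance, every point of $\A$ lies on a complete trajectory in $\A$.
Conversely, a complete bounded trajectory is an invariant set attracted by
$\A$, so it is contained in $\A$.
\end{proof}

\section{Strong solutions: an estimate for the Yosida approximation}\label{s4}
We begin with an inequality which involves neither time nor the equation.
Its proof starts from the classical boundary identity of Reilly--Grisvard
type \cite[Section 3.1]{Gr}. For related uses of such boundary terms, see
\cite{En} for radial $\phi$ and \cite{ACCFM} for anisotropic elliptic
problems.

\begin{lemma}\label{Langle}
There is $\mu>0$, independent of $g$, such that
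\begin{equation}\label{angle}
\<B(z),(A+\mu)z\>\ge\tfrac12\|z\|_2^2-C_g,\qquad z\in H^3.
\end{equation}
\end{lemma}
\begin{proof}
Since $H^3\subset C^1(\overline\Omega)$, the map $B:H^3\to H^{-1}$ is
continuous. So we may assume that $z$ is a finite combination of
eigenfunctions, hence smooth in $\overline\Omega$. Let
$\sigma:=\phi'(\nabla z)$ and let $\nu$ be the outer normal. The divergence
theorem for the $C^1$ field $\sigma\Delta z-(\nabla^2z)\sigma$ gives
\begin{equation}\label{green}
(\nabla\cdot\sigma,\Delta z)=
\sum_i\int_\Omega\phi''(\nabla z)\nabla\partial_iz\cdot\nabla\partial_iz\,dx
+\int_\Gamma\sigma\cdot\big(\nu\Delta z-(\nabla^2z)\nu\big)\,dS.
\end{equation}
On $\Gamma$ we have $\nabla z=\lambda\nu$ with $\lambda:=\partial_\nu z$.
Hence $(\nabla^2z)\zeta=(\partial_\zeta\lambda)\nu+\lambda\partial_\zeta\nu$
for every tangent vector $\zeta$. Comparing normal and tangential components,
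we find
$$
\nu\Delta z-(\nabla^2z)\nu=\lambda(\divg\nu)\nu-\nabla_\Gamma\lambda.
$$
The product of $\sigma$ with the first term is $O(1+|\lambda|^{p+1})$. For
the second, let $G(x,r)$ be the tangential part of
$\int_0^r\phi'(s\nu(x))\,ds$, where $x\in\Gamma$ and $r\in\R$. By
\eqref{phi}, its first derivatives in $x$ are $O(1+|r|^{p+1})$. Therefore
$$
\divg\big[G(x,\lambda(x))\big]=\sigma\cdot\nabla_\Gamma\lambda
+O(1+|\lambda|^{p+1}).
$$
The left-hand side integrates to zero over the closed surface $\Gamma$. So
the absolute value of the boundary term in \eqref{green} is at most
\begin{align*}
C\int_\Gamma(1+|\nabla z|^{p+1})\,dS
&\le C\int_\Omega\big(1+|\nabla z|^{p+1}+|\nabla z|^p|\nabla^2z|\big)\,dx\\
&\le a_0\int_\Omega|\nabla z|^{p-1}|\nabla^2z|^2\,dx+C(1+E(z,0)),
\end{align*}
by the trace embedding $W^{1,1}(\Omega)\to L^1(\Gamma)$ and Young's
inequality. By \eqref{phi}, the interior term in \eqref{green} absorbs the
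term with $a_0$. Consequently,
\begin{align*}
\<B(z),Az\>&=\|z\|_2^2+(\nabla\cdot\sigma,\Delta z)
+(f'(z)\nabla z,\nabla z)+(f(0)-g,Az)\\
&\ge\tfrac12\|z\|_2^2-CE(z,0)-C_g.
\end{align*}
It remains to add a large multiple of the last inequality in \eqref{coer}.
\end{proof}

An energy solution cannot be tested with $(A+\mu)u$, but it can be tested
with the Yosida approximation of this function. The device is borrowed from
the perturbation theory of monotone operators \cite{Br}. For $u\in V$ and
$\eb>0$, put
$$
z=z_\eb:=(1+\eb(A+\mu))^{-1}u\in H^3,\qquad
m:=(A+\mu)z=\eb^{-1}(u-z)\in V,
$$
\begin{equation}\label{I}
I_\eb(u):=\<Au,m\>=\|z\|_2^2+\mu\|z\|_1^2+\eb^{-1}\|u-z\|_1^2.
\end{equation}
The operator $u\mapsto m$ is a positive function of $A$, bounded above both
by $\eb^{-1}$ and by $A+\mu$. In particular,
\begin{equation}\label{Iup}
I_\eb(u)\le\eb^{-1}\|u\|_1^2,\qquad\text{and}\qquad
I_\eb(u)\le C\|u\|_2^2\ \text{ if }u\in H^2.
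\end{equation}

\begin{proposition}\label{Pyos}
There are $\eb_0,\beta,C>0$ such that every energy solution satisfies
\begin{equation}\label{yos}
I_\eb(u(t))\le C\big(I_\eb(u(0))+E(\xi_0)\big)e^{-\beta t}+C_g,
\qquad t\ge0,\quad 0<\eb\le\eb_0.
\end{equation}
\end{proposition}
\begin{proof}
All constants below are independent of $\eb$. Apply \eqref{b} to $u$ and
$z$, and use \eqref{angle} and $\|m\|\le C\|z\|_2$. For small $\eb$ we get
$$
\<B(u),m\>\ge\<B(z),m\>+\eb\|m\|_1^2-\eb\ell\|m\|^2\ge cI_\eb(u)-C_g.
$$
Now test the equation with $m$. The product rule for $(\Dt u,m)=\<AY,m\>$ is
the polarized form of \eqref{chain}, which applies because
$m\in L^\infty(0,T;V)$ and $\Dt m\in L^2(0,T;H^1)$. Thus
$\Psi:=(\Dt u,m)+\frac\gamma2I_\eb(u)$ satisfies
$$
\Psi'=(\Dt u,\Dt m)-\<B(u),m\>\le C\|\Dt u\|_1^2-cI_\eb(u)+C_g.
$$
Since $|(\Dt u,m)|\le\frac\gamma4I_\eb(u)+C\|\Dt u\|^2$, it follows that
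$\Psi'+\beta\Psi\le C\|\Dt u\|_1^2+C_g$ for some $\beta\in(0,\alpha)$.
Gronwall's inequality and \eqref{dis} give \eqref{yos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eb\to0$ in \eqref{yos}. By \eqref{I} and \eqref{Iup},
\begin{equation}\label{h2}
\|u(t)\|_2^2\le C\big(\|u(0)\|_2^2+E(\xi_0)\big)e^{-\beta t}+C_g
\qquad\text{for }\xi_0\in H^2\times L^2.
\end{equation}
Since $H^2\subset L^\infty$, a bound on $\|u\|_2$ and $\|g\|$ controls
$B(u)+\nabla\cdot\phi'(\nabla u)$ in $L^2$. So a bound in $\E_1$ amounts to a
bound on $\|u\|_2$ together with membership in some $\K_R$.

Put $r:=\|\xi_0\|_{\E_1}$. By \eqref{h2} and the second part of Proposition
\ref{Ptime}, the left-hand side of \eqref{sdis} is at most
$Q_1(r+\|g\|)\le Q_1(2r)+Q_1(2\|g\|)$ for all $t\ge0$, with a monotone $Q_1$.
By \eqref{dis} and \eqref{h2}, there is a monotone function $T(r)$ such that
$E(\xi_u(t))+\|u(t)\|_2^2\le C_g$ for $t\ge T(r)$. The first part of
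Proposition \ref{Ptime}, applied from time $T(r)$, bounds the left-hand side
of \eqref{sdis} by $Q_2(\|g\|)$ for $t\ge T(r)+1$. Hence \eqref{sdis} holds
with $Q(r):=Q_1(2r)e^{\beta(T(r)+1)}+Q_2(r)$.
\end{proof}

\section{Regularity of the attractors and attraction in the energy
norm}\label{s5}
Asymptotic regularity is a second consequence of \eqref{yos}, obtained by
choosing $\eb$ according to the time. In this section constants may depend on
$g$, and $\dist$ without a subscript refers to $|\cdot|$.

\begin{theorem}\label{Tas}
There is a ball $X_1$ of $H^2\times L^2$ such that
$\dist(S(t)\B_0,X_1)\le Ce^{-\beta t/2}$ for all $t\ge0$.
\end{theorem}
\begin{proof}
Fix $t\ge0$ and $\xi_0\in\B_0$, and take $\eb=\eb_0e^{-\beta t}$. By the
first bound in \eqref{Iup}, the right-hand side of \eqref{yos} is bounded
independently of $t$ and $\xi_0$. By \eqref{I},
$$
\|z_\eb(t)\|_2^2+e^{\beta t}\|u(t)-z_\eb(t)\|_1^2\le C.
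$$
So $(z_\eb(t),\Dt u(t))$ lies in a fixed ball of $H^2\times L^2$ and within
$Ce^{-\beta t/2}$ of $\xi_u(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\B_1$ be the closure of $\bigcup_{t\ge1}S(t)X_1$ in $\E_{-1}$. It is
admissible. By \eqref{h2} and Proposition \ref{Ptime}, it lies in a closed
ball of $H^2\times L^2$ and in some $\K_R$, since both are closed in
$\E_{-1}$. So $\B_1$ is bounded in $\E_1$.

Let $\M\subset\B_1$ be given by Theorem \ref{Tweak}. It attracts $X_1$
exponentially. As in the transitivity argument of \cite{FGMZ}, Theorem
\ref{Tas} and \eqref{lip} give
$$
\dist(S(s+t)\B_0,\M)\le e^{Ks}\dist(S(t)\B_0,X_1)+\dist(S(s)X_1,\M)
\le Ce^{Ks-\beta t/2}+Ce^{-\kappa s}.
$$
Taking $s=\beta t/(4K)$, we see that $\M$ attracts $\B_0$ exponentially in
$\E_{-1}$. In particular, $\M$ contains the invariant set $\A$ of Corollary
\ref{Cglob}.

By Proposition \ref{Ptime}, one set $\K_R$ contains $\M$ and all $S(t)\B_0$
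with $t\ge1$. On this set the identity map $\E_{-1}\to\E$ is H\"older
continuous, by Lemma \ref{Lhol}. Therefore compactness, finiteness of the
dimension, attraction and exponential attraction all pass from $\E_{-1}$ to
$\E$. Finally, by \eqref{dis}, the orbit of a bounded set $X$ stays bounded
and enters $\B_0$, with the bound and the entry time controlled by
$\|X\|_\E$. This gives the stated estimate for $X$.
\end{proof}

\section{Concluding remarks}\label{s6}
The semi-linear equation is a special case of the above. If $u$ solves
\eqref{main} with $\phi\equiv0$, then $u(2t)$ solves \eqref{main} with
$\phi(\eta)=\frac32|\eta|^2$ and with $2\gamma,4f,4g$ in place of
$\gamma,f,g$. Thus Theorems \ref{T1}--\ref{T3} hold for $\phi\equiv0$, with
$p=1$ and any $q>0$.

The restriction $p<5$ was used only through the compact embedding
$H^2\subset V$. The supplementary results of \cite{KZ} for $p\ge5$ and for
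other equations lie outside \eqref{main}--\eqref{f}, and we have not
considered them.

\end{document}
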